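\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\step}[2]{\medskip\noindent(#1) \emph{#2}\par\smallskip}

\begin{document}

\title{Chromatic number forcing complete bipartite immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Botler, Jim\'enez, Lintzmayer, Pastine, Quiroz and Sambinelli conjectured that every graph of chromatic number $t$ contains an immersion of $K_{a,t-a}$ for each $1\le a\le t/2$. They verified this for $a\le2$ and for graphs of independence number two. It is proved here that the conjecture holds for every $a\le t/4$ when $t$ is sufficiently large. For large $t$ we also obtain the whole range $a\le t/2$ in every $t$-critical graph that has a vertex of degree at most $5t/4$. The remaining cases of the conjecture are left open.
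\end{abstract}

\section{Overview}

Graphs are finite and simple throughout. A graph $G$ contains an \emph{immersion} of $H$ if the vertices of $H$ can be represented by distinct vertices of $G$, called \emph{terminals}, and the edges of $H$ by pairwise edge-disjoint paths between the corresponding terminals. The paths may pass through other terminals.

Lescure and Meyniel \cite{LM} and Abu-Khzam and Langston \cite{AL} proposed, as an analogue of Hadwiger's conjecture, that every graph of chromatic number $t$ contains an immersion of $K_t$. This is known for $t\le7$ \cite{LM,DKMO}, for graphs on at most $1.4(t-1)$ vertices \cite{FPS}, and for graphs of independence number two \cite{Da,DW}. For arbitrary graphs, the linear minimum degree bounds of \cite{DDFMMS,DY} led to the theorem of Gauthier, Le and Wollan \cite{GLW} that chromatic number $3.54k+4$ forces an immersion of $K_k$.

These general bounds lose a constant factor in the number of terminals. One may instead insist on all $t$ terminals and ask for fewer paths. For minors, Woodall \cite{Wo} and Seymour conjectured that chromatic number $t$ forces $K_{a,t-a}$, and Kostochka \cite{Ko} confirmed this when $t\ge C(a\log a)^3$. The corresponding statement for immersions was put forward by Botler et al.\ \cite{BJLPQS}.

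\begin{conjecture}\label{conj}
Every graph of chromatic number $t$ contains an immersion of $K_{a,t-a}$ for every integer $a$ with $1\le a\le t/2$.
\end{conjecture}

They proved it for $a\le2$ and for graphs of independence number two; a shorter proof of the latter is given in \cite{CD}. Our main result settles the conjecture, for large $t$, in half of the range of $a$.

\begin{theorem}\label{main}
Let $t$ be sufficiently large and let $1\le a\le t/4$. Then every graph of chromatic number $t$ contains an immersion of $K_{a,t-a}$.
\end{theorem}

The number of terminals is best possible, as $K_t$ shows. We have not proved Conjecture~\ref{conj} in full: for general graphs, our argument does not cover $t/4<a\le t/2$, nor small values of $t$.

Theorem~\ref{main} is a combination of two results. The first deals with critical graphs that have a vertex of low degree.

\begin{theorem}\label{low}
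Let $t$ be sufficiently large, and let $v$ be a vertex of a graph $G$ with $\chi(G)=t$ and $\chi(G-v)=t-1$. Then $G$ contains an immersion of $K_{a,t-a}$ in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $\deg(v)\le1.387t$ and $1\le a\le t/4$;
\item[\rm(ii)] $\deg(v)\le1.25t$ and $1\le a\le t/2$.
\end{enumerate}
\end{theorem}

In particular, for large $t$, Conjecture~\ref{conj} holds in full for graphs of degeneracy at most $5t/4$. The second result makes no use of colourings.

\begin{theorem}\label{high}
Let $t$ be sufficiently large and let $1\le a\le t/4$. Then every graph of minimum degree at least $1.387t$ contains an immersion of $K_{a,t-a}$.
\end{theorem}

To deduce Theorem~\ref{main}, take a minimal subgraph of chromatic number $t$. According to its minimum degree, either Theorem~\ref{low}(i) or Theorem~\ref{high} applies to it.

Kempe chains between the neighbours of a vertex were used to build immersions in \cite{AL}, and the plan of combining them with a minimum degree theorem comes from \cite{GLW}. Our task is to carry out this plan without losing a single terminal. Section~\ref{sec:prelim} contains two rounding lemmas, and Theorem~\ref{low} is proved in Section~\ref{sec:low}. Section~\ref{sec:exp} treats large graphs that expand, and Section~\ref{sec:high} completes the proof of Theorem~\ref{high}.

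\section{Preliminary results}\label{sec:prelim}

For $U\subseteq V(H)$, let $d_H(U)$ be the number of edges of $H$ with exactly one end in $U$. We use Hoeffding's inequality for sampling without replacement \cite{Ho}, together with the following two facts.

The first is the matrix form of Azuma's inequality \cite[Theorem 7.1]{Tr}. If $X_1,\dots,X_m$ is a martingale difference sequence of symmetric $k\times k$ matrices of spectral norm at most $c$, then
\[
\Pr\Bigl(\Bigl\|\sum_i X_i\Bigr\|\ge\lambda\Bigr)\le 2k\exp\bigl(-\lambda^2/(8mc^2)\bigr).
\]
The case $k=1$ is the scalar inequality.

The second is the integrality of flow polytopes. A fractional flow that obeys integral bounds on arcs and vertices is the expectation of a random integral flow obeying the same bounds. In particular, a fractional matching of total weight $W$ in a bipartite graph is the expectation of a random matching with at least $\lfloor W\rfloor$ edges.

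Both lemmas below are proved by the semi-random method.

\begin{lemma}\label{match}
Let $0<\eta<1$ and let $N$ be sufficiently large. Let $J_1,\dots,J_m$, $m\le N$, be bipartite graphs whose vertices come from a common set of size at most $N$, and let $0\le w_j\le1/(\eta N)$. Suppose that
\begin{enumerate}
\item[\rm(i)] $w_j\Delta(J_j)\le1-\eta$, and one side $S_j$ of $J_j$ satisfies $|E(J_j)|\ge\eta N|S_j|$, for every $j$;
\item[\rm(ii)] $\sum_{j:\,e\in E(J_j)}w_j\le1-\eta$ for every pair $e$ of vertices.
\end{enumerate}
Then there are pairwise disjoint matchings $M_j\subseteq E(J_j)$ with $|M_j|\ge\lfloor(1-\eta)w_j|E(J_j)|\rfloor$.
\end{lemma}

\begin{proof}
We choose $M_1,M_2,\dots$ in turn. Put $u_i(e)=1-\sum_{j\le i:\,e\in E(J_j)}w_j\ge\eta$. Let $Z_i(e)=0$ if $e\in M_1\cup\dots\cup M_i$, and let $Z_i(e)=1/u_i(e)$ otherwise. Suppose that before step $i$ every vertex $x$ of $J_i$ satisfies
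\begin{equation}\label{eq:reg}
\Bigl|\sum_{e\in E(J_i),\,e\ni x}Z_{i-1}(e)-\deg_{J_i}(x)\Bigr|\le N^{2/3}.
\end{equation}
By (i), $w_iZ_{i-1}$ is then a fractional matching of $J_i$, of total weight at least $(1-\eta)w_i|E(J_i)|$. Let $M_i$ be a random matching with this expectation and of the required size. If \eqref{eq:reg} fails, we stop and freeze all the variables.

An unused edge $e$ of $J_i$ survives step $i$ with probability $u_i(e)/u_{i-1}(e)$. Hence $Z_i(e)$ is a martingale with initial value $1$. Consider the sum of these martingales over a fixed set of pairs containing $x$. In one step at most one term drops, by at most $1/\eta$, and the other terms rise by at most $w_i\Delta(J_i)/\eta^2\le1/\eta^2$ in total. By Azuma's inequality, each of the at most $N^2$ instances of \eqref{eq:reg} fails with probability $\exp(-\Omega(N^{1/3}))$. So with positive probability we never stop.
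\end{proof}

A \emph{linkage} between disjoint sets $S,T$ of equal size is a family of $|S|$ edge-disjoint paths from $S$ to $T$ such that every vertex of $S\cup T$ is an end of exactly one of them.

\begin{lemma}\label{flow}
Let $0<\eta<1$, let $N$ be sufficiently large, and let $H$ be a graph on $N$ vertices. For $1\le i\le m\le N$, let $S_i,T_i\subseteq V(H)$ be disjoint sets with $|S_i|=|T_i|\le h$. If
\[
d_H(U)\ge m\min\{|U|,h\}+\eta N|U|\qquad\text{whenever }|U|\le N/2,
\]
then $H$ contains pairwise edge-disjoint linkages between $S_i$ and $T_i$, $1\le i\le m$.
\end{lemma}

\begin{proof}
Put $p_i=1/(m-i+1+\eta N/2)$, so that $p_i\le2/(\eta N)$ for $i\le m+1$. The hypothesis gives
\begin{equation}\label{eq:start}
p_1d_H(U)\ge\min\{|U|,h\}+\eta|U|/4\qquad\text{whenever }|U|\le N/2.
\end{equation}
We construct graphs $H=H_0\supseteq H_1\supseteq\cdots$, continuing as long as
\begin{equation}\label{eq:inv}
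p_id_{H_{i-1}}(U)\ge\min\{|U|,h\}\qquad\text{whenever }|U|\le N/2.
\end{equation}
By \eqref{eq:inv} and the max-flow min-cut theorem, $H_{i-1}$ has a flow with unit supplies on $S_i$ and unit demands on $T_i$ that uses each edge in one direction and to an extent at most $p_i$. At most $2/\eta$ units enter or leave any vertex. This flow is the expectation of a random $0/1$ flow whose support $F_i$ has maximum degree at most $2\lceil2/\eta\rceil$. The graph $F_i$ contains the $i$-th linkage, and we put $H_i=H_{i-1}-E(F_i)$.

Let $A_i$ be the adjacency matrix of $H_i$. Let $D_i$ be the adjacency matrix of $F_i$ minus its expectation given the earlier steps, with $D_i=0$ if we have stopped. Entrywise we have $A_i\ge(1-p_i)A_{i-1}-D_i$. Since $(1-p_i)p_{i+1}=p_i$, induction gives
\[
p_{i+1}A_i\ge p_1A_0-Y_i,\qquad\text{where }Y_i=\sum_{j\le i}p_{j+1}D_j.
\]
The absolute row sums of $p_{j+1}D_j$ are $O(1/N)$, and hence so is its norm. By Azuma's inequality, with positive probability every $Y_i$ has norm at most $N^{-1/3}$ and all its row sums are at most $N^{-1/3}$. In that event
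\[
\sum_{x\in U,\,y\notin U}Y_i(x,y)=\mathbf1_U^TY_i\mathbf1-\mathbf1_U^TY_i\mathbf1_U\le2N^{-1/3}|U|.
\]
Together with \eqref{eq:start}, this shows that \eqref{eq:inv} never fails.
\end{proof}

\section{Proof of Theorem \ref{low}}\label{sec:low}

We colour $G-v$ with $t-1$ colours and take as terminals $v$ and one neighbour of $v$ in each colour. The small side of the biclique is chosen among the neighbours whose colour is not repeated on $N(v)$. A Kempe chain leaving such a terminal may arrive at the wrong neighbour of $v$, and it must then be continued by a detour. Most of the proof is spent on finding enough edge-disjoint detours.

\begin{proof}[Proof of Theorem \ref{low}]
In every $(t-1)$-colouring of $G-v$, all colours appear on $S=N(v)$. Fix such a colouring in which as few colours as possible appear exactly once on $S$. Let $S_j$ be the set of vertices of colour $j$ in $S$. Let $Q$ be the union of the sets $S_j$ of size one, and call the other colours \emph{repeated}. We identify each $x\in Q$ with its colour. Let $G_{ij}$ be the subgraph of $G-v$ induced by the colours $i$ and $j$. These subgraphs are pairwise edge-disjoint. To \emph{swap} a component of $G_{ij}$ is to exchange the two colours on it.

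Put $q=|Q|$, $\theta=a/q$ and $\sigma=\theta^2+(1-\theta)^2$. Asymptotic notation refers to $t\to\infty$.

\step{1}{We have $q\ge0.6t$, $\theta\le2/3+o(1)$ and $2\theta(t-q)/(\sigma q)\le0.997$.}

Since $q\ge2(t-1)-\deg(v)$, we have $q\ge0.613t-2$ in case (i) and $q\ge0.75t-2$ in case (ii). The last expression in (1) equals $2a(t-q)/(a^2+(q-a)^2)$. It decreases with $q$, and it increases with $a$ for $a\le q/\sqrt2$. Its values at $(a,q)=(t/4,0.613t)$ and $(t/2,0.75t)$ are $0.9960\ldots$ and $0.8$.

\step{2}{Any two vertices $x,z\in Q$ lie in the same component of $G_{xz}$. If $x\in Q$ and $j$ is repeated, then either $\{x\}\cup S_j$ lies in one component of $G_{xj}$, or the component of $x$ contains exactly one vertex $y\in S_j$ and another component $K_{xj}$ contains $S_j\setminus\{y\}$.}

For any other colour $j$, the component of $x$ in $G_{xj}$ meets $S_j$, since otherwise swapping it would remove the colour of $x$ from $S$. Now let $j$ be repeated, and let $K$ be another component that meets $S_j$. If $K$ missed two vertices of $S_j$, then after swapping $K$ both colours would appear at least twice on $S$. This contradicts the choice of the colouring, and (2) follows.

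In the second alternative of (2), we say that $x$ is \emph{tied} to $y$.

\step{3}{If $|S_j|\ge3$ and $A\subseteq Q$, then some $y_j\in S_j$ is joined to the vertices of $A$ by edge-disjoint paths in $\bigcup_{x\in A}G_{xj}$.}

Choose $y_j\in S_j$ to which the largest number of vertices of $A$ are tied. A vertex of $A$ that is not tied to another vertex of $S_j$ reaches $y_j$ within its own component. Among the remaining vertices, form a maximal family of disjoint pairs $\{x,z\}$ with $x$ and $z$ tied to different vertices. For such a pair, $x$ first goes to the vertex to which it is tied, and continues to $y_j$ through $K_{zj}$. Symmetrically, $z$ uses $K_{xj}$.

The unpaired vertices are all tied to the same vertex $y'$. By the choice of $y_j$, we may assign to each of them a different vertex of $A$ tied to $y_j$. Fix $y''\in S_j\setminus\{y_j,y'\}$. If $z$ is assigned to $x$, then $x$ goes to $y'$, from there to $y''$ through $K_{zj}$, and from there to $y_j$ through $K_{xj}$. No component is used twice, which proves (3).

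Let $D$ be the set of colours with $|S_j|=2$, so that $|D|\le t-q$. For $j\in D$, write $S_j=\{y_j,y_j'\}$, and let $L_j$ and $L_j'$ be the sets of vertices of $Q$ tied to $y_j$ and to $y_j'$. Choose the notation so that $|L_j|\ge|L_j'|$, and put $F_j=Q\setminus(L_j\cup L_j')$.

\step{4}{If $j\in D$, $x\in L_j$ and $z\in L_j'$, then $K_{xj}\cup K_{zj}\cup G_{xz}$ contains a path from $y_j'$ to $y_j$.}

We have $y_j'\in K_{xj}$ and $y_j\in K_{zj}$. If (4) fails, these two components are disjoint and no edge of $G_{xz}$ joins them. As they are components, no edge of $G_{xj}$ or $G_{zj}$ joins them either. So we may swap both at once. This removes colour $j$ from $S$, a contradiction.

Given $A\subseteq Q$, call a pair of vertices of $Q$ \emph{internal} if it is contained in $A$ or in $Q\setminus A$. For $j\in D$, put
\[
m_j=|A\cap L_j'|-|F_j\setminus A|-1.
\]

\step{5}{There are a set $A\subseteq Q$ of size $a$ and pairwise disjoint matchings $M_j$, $j\in D$, such that $M_j$ consists of at least $m_j$ internal pairs between $L_j$ and $L_j'$.}

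Call $j\in D$ \emph{light} if $|L_j'|\le t^{1/10}$. Let $Q_0$ be the set of vertices of $Q$ that lie in $L_j'$ for at most $t^{1/5}$ light colours $j$. Then $|Q\setminus Q_0|\le t^{9/10}$. Let $A$ be a uniformly random $a$-subset of $Q_0$. By Hoeffding's inequality, with probability $1-o(1)$ we have
\begin{equation}\label{eq:sample}
|A\cap Z|=\theta|Z\cap Q_0|+o(|Z|)
\end{equation}
for all sets $Z$ among the $L_j,L_j',F_j$ with $|Z|\ge t^{1/20}$. If $a\le t^{1/3}$, the probability that $|A\cap L_j'|\ge2$ for some light $j$ is $O(t\cdot t^{1/5}(a/t)^2)=o(1)$. Fix $A$ so that \eqref{eq:sample} holds and, if $a\le t^{1/3}$, so that $|A\cap L'_j|\le1$ for every light $j$.

We need only consider colours with $m_j>0$. For these, \eqref{eq:sample} and (1) give
\[
|F_j|\le4\max\{|L_j'|,t^{1/10}\}.
\]

First we deal with the light colours. If one of them has $m_j>0$, then $a>t^{1/3}$, and all but at most $5t^{1/10}$ vertices of $Q$ lie in $L_j$. Order $A$ cyclically. For these colours in turn, match each $z\in A\cap L_j'$ to a vertex of $L_j$ among the $\lceil t^{1/4}\rceil$ successors of $z$. A successor is unavailable only if it is not in $L_j$, or is already used in $M_j$, or was chosen for $z$ in an earlier colour. This excludes at most $6t^{1/10}+t^{1/5}$ successors, so the choice is always possible. At the end, every vertex lies in $O(t^{1/4})$ used pairs.

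Now let $j$ be a colour with $m_j>0$ that is not light. Write $l=|L_j|$, $l'=|L_j'|$, $f=|F_j|$ and $\alpha=|A\cap L_j'|/l'$. Then $f\le4l'$, and so $l\ge q/6$. By \eqref{eq:sample},
\[
\alpha\le\theta+o(1),\qquad|A\cap L_j|=(\theta+o(1))l,\qquad|F_j\setminus A|\ge(1-\theta)f-o(l').
\]
Let $J_j$ be the bipartite graph of unused internal pairs between $L_j$ and $L_j'$. It has $(\rho+o(1))ll'$ edges, where
\[
\rho=\alpha\theta+(1-\alpha)(1-\theta)\ge1/9-o(1).
\]
Put $w_j=1.001m_j/|E(J_j)|$. We check the hypotheses of Lemma~\ref{match} with $N=t$ and $\eta=10^{-4}$.

Since $q\le2l+f$ and $l'\le q/2$, we have $\alpha l'\le2\alpha ll'/q+\alpha f/2$. Moreover $\alpha/2\le1-\theta+o(1)$. Therefore $m_j\le(2\alpha+o(1))ll'/q$. The ratio $\alpha/\rho$ increases with $\alpha$ and equals $\theta/\sigma$ at $\alpha=\theta$. Consequently
\[
w_j\le1.001\cdot\frac{2\theta}{\sigma q}+o(1/t).
\]
Thus $w_j\le1/(\eta t)$, and by (1) the sum of all the $w_j$ is at most $0.999$.

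Next, $m_j\le\alpha l'$ and $\Delta(J_j)\le(\max\{\theta,1-\alpha\}+o(1))l$. Up to terms $o(1)$, the inequalities $\alpha\le\theta\le2/3$ give
\[
\frac{\alpha\theta}{\rho}\le\frac{\theta^2}{\sigma}\le\frac45,\qquad
\frac{\alpha(1-\alpha)}{\rho}\le\frac1{\theta+\frac32(1-\theta)}\le\frac67.
\]
Hence $w_j\Delta(J_j)\le0.9$. Finally, $|E(J_j)|\ge\eta t|L_j'|$. Lemma~\ref{match} now provides the remaining matchings, and (5) is proved.

Take $A$ from (5), and let $B$ consist of $v$, the vertices of $Q\setminus A$, and the vertex $y_j$ for each repeated colour $j$. Then $|B|=t-a$. We join $x\in A$ to $v$ by an edge, to $z\in Q\setminus A$ within $G_{xz}$, and to the vertices $y_j$ with $|S_j|\ge3$ as in (3).

For $j\in D$, each $x\in A$ reaches $y_j$ within its own component of $G_{xj}$, unless $x\in L_j'$, in which case it reaches $y_j'$. So we still need $|A\cap L_j'|$ paths from $y_j'$ to $y_j$. One of them is $y_j'vy_j$. Each $z\in F_j\setminus A$ gives another, within $G_{zj}$, and each pair of $M_j$ gives one by (4). By (5), these are enough.

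The components $K_{xj}$ with $j\in D$ are used at most once, because $M_j$ is a matching. The graphs $G_{xz}$ used in detours belong to distinct internal pairs, whereas those used between $A$ and $Q\setminus A$ belong to pairs that are not internal. Hence no edge is used twice. Reducing each of the resulting trails to a path, we obtain an immersion of $K_{a,t-a}$.
\end{proof}

\section{Immersions in large expanders}\label{sec:exp}

When a graph expands and its order is much larger than $t$, we can immerse all of $K_t$. Expansion was used in this way by Liu, Wang and Yang \cite{LWY} for graphs without a fixed complete bipartite subgraph; here no such restriction is available. We choose the paths by random walks, as Broder, Frieze and Upfal \cite{BFU} did for disjoint paths in expanders. The mixing estimate in step (2) is the spectral profile argument of Goel, Montenegro and Tetali \cite{GMT}.

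\begin{lemma}\label{exp}
For every $\kappa>0$ there is $n_0$ such that the following holds for all sufficiently large $t$. Let $H$ be a graph with $nt$ vertices, where $n\ge n_0$. Suppose that
\begin{enumerate}
\item[\rm(i)] every set $W\subseteq V(H)$ spans at most $2t|W|$ edges;
\item[\rm(ii)] $d_H(W)\ge\kappa t^2\min\{w,w^{9/10}\}$ whenever $|W|=wt$ and $w\le n/2$;
\item[\rm(iii)] the set $Z$ of vertices of degree at least $1.3t$ has size at least $nt/2$.
\end{enumerate}
Then $H$ contains an immersion of $K_t$.
\end{lemma}

\begin{proof}
Implicit constants, and the positive constants denoted by $c$, depend only on $\kappa$. Let $\vol(W)$ be the sum of the degrees in $W$. Put $\Lambda=\vol(V(H))$ and $\pi(W)=\vol(W)/\Lambda$. By (i) and (iii), $\Lambda=\Theta(nt^2)$. By (ii), every degree is at least $\kappa t$.

\step{1}{If $0<\pi(W)\le1/2$, then $d_H(W)\ge c\,\vol(W)\min\{1,(n\pi(W))^{-1/10}\}$.}

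Let $W'$ be whichever of $W$ and its complement has fewer vertices. By (i), $\vol(W)\le\vol(W')\le4t|W'|+d_H(W)$. So either $d_H(W)\ge\vol(W)/2$, or $|W'|\ge\vol(W)/(8t)$, and in the latter case we apply (ii) to $W'$.

A \emph{lazy step} stays put with probability $1/2$ and otherwise moves to a uniformly random neighbour. Start from the uniform distribution on any set of at least $t/10$ vertices, and let $f_s$ be the density with respect to $\pi$ after $s$ lazy steps. We write $\|\cdot\|$ for the norm of $L^2(\pi)$, and put $\nu_s=\|f_s-1\|^2=\|f_s\|^2-1$.

\step{2}{There is $K=O(n^{1/5})$, independent of the starting set, such that $\nu_K\le1/100$ and $\sum_{s\le K}\|f_s\|=O(\sqrt n)$.}

We have $\nu_0\le(10/t)\Lambda/(\kappa t)=O(n)$. Put $\mathcal E(f)=\Lambda^{-1}\sum_{xy\in E(H)}(f(x)-f(y))^2$. The lazy transition operator has its spectrum in $[0,1]$, so $\nu_{s+1}\le\nu_s-\mathcal E(f_s)/2$.

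We use Cheeger's inequality in two forms (see \cite{GMT}). If $\psi\ge0$ and $d_H(W)\ge\Phi\vol(W)$ for all subsets $W$ of the support of $\psi$, then $\mathcal E(\psi)\ge\Phi^2\|\psi\|^2/2$. If $d_H(W)\ge\Phi\vol(W)$ whenever $\pi(W)\le1/2$, then $\mathcal E(f_s)\ge\Phi^2\nu_s/2$.

When $\nu_s\ge8$, apply the first form to $\psi=\max\{f_s-\nu_s/4,0\}$. Its support has measure at most $4/\nu_s$, and we have $\|\psi\|^2\ge\|f_s\|^2-\nu_s/2\ge\nu_s/2$ and $\mathcal E(\psi)\le\mathcal E(f_s)$. When $\nu_s<8$, apply the second form. By (1) and $\nu_s=O(n)$, in both cases
\[
\nu_{s+1}\le\nu_s\Bigl(1-c\bigl(\max\{\nu_s,1\}/n\bigr)^{1/5}\Bigr).
\]
As long as $\nu_s\ge1$, each step therefore increases $(n/\nu_s)^{1/5}$ by at least a positive constant. This gives $\nu_s=O(1+n/(s+1)^5)$. Once $\nu_s\le1$, it shrinks by a factor $1-cn^{-1/5}$ in each step, and (2) follows.

A \emph{free walk} from $x\in Z$ moves to a uniformly random neighbour of $x$ and then makes $K$ lazy steps. Let $g_x(e)$ be the probability that its first edge is $e$. Let $h_x(e)$ be the expected number of times it traverses $e$ after the first step. We regard these as vectors indexed by $E(H)$, with Euclidean norm $|\cdot|$. A lazy step from density $f$ traverses $yz$ with probability $(f(y)+f(z))/(2\Lambda)$, and this vector of probabilities has norm at most $\|f\|/\sqrt{2\Lambda}$. Hence (2) gives
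\begin{equation}\label{eq:norms}
|g_x|\le t^{-1/2},\qquad|h_x|=O(1/t).
\end{equation}

Let $m=\lceil1.1t\rceil$, and choose distinct vertices $x_1,\dots,x_m\in Z$ uniformly at random. Abbreviate $g_{x_i},h_{x_i}$ to $g_i,h_i$. We treat the pairs $\{i,j\}$ in turn, and for each we either choose one walk from $x_i$ and one from $x_j$, or do nothing. Let $F$ be the set of edges traversed so far. Let $F_i\subseteq F$ be the set of edges traversed by a step other than the first step of a walk from $x_i$. Call $i$ \emph{good} at the current time if
\[
b_i:=\sum_{e\in F_i}g_i(e)+\sum_{e\in F}h_i(e)\le\frac1{1000}.
\]
The quantity $b_i$ never decreases.

If $i$ is good, then at least $0.999\deg(x_i)-m\ge\deg(x_i)/10$ edges at $x_i$ lie outside $F$. Condition a free walk from $x_i$ to start with one of them. It then meets $F$ with probability at most $1/100$. By (2), its last vertex is within total variation distance $1/20$ of $\pi$.

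If $i$ and $j$ are both good, we can therefore couple two such walks so that, with probability at least $0.88$, both avoid $F$ and they end at the same vertex. We sample the two walks conditioned on this event. Their union contains a path from $x_i$ to $x_j$ that is edge-disjoint from all earlier walks. Given the past, each outcome of either walk is at most $20$ times as likely as it is for a free walk. If $i$ or $j$ is not good, we do nothing.

At most $m$ walks start from each vertex. So, given $x_1,\dots,x_m$, the expected final value of $b_i$ is at most
\[
20m\bigl(2\langle g_i,h_i\rangle+|h_i|^2\bigr)+20m\sum_{j\ne i}\langle g_i+h_i,\,g_j+h_j\rangle.
\]
The first term is $O(t^{-1/2})$ by \eqref{eq:norms}. Given $x_i$, the distribution of $x_j$ is bounded by a constant multiple of $\pi$, by (iii). Since $\pi$ is stationary, $g_j(e)+h_j(e)$ has expectation $O(K/\Lambda)$ for every $e$. The entries of $g_i+h_i$ sum to at most $K+1$. Thus the second term has expectation $O(m^2K^2/\Lambda)=O(n^{-3/5})$.

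For large $t$ and $n_0$, Markov's inequality shows that $i$ is good at the end with probability at least $0.95$. In some outcome, at least $t$ indices are good throughout, and every two of the corresponding vertices have been joined.
\end{proof}

\section{Proof of Theorem \ref{high}}\label{sec:high}

We pass to a minimal side $X$ of a small edge-cut, a device also used for immersions in \cite{DDFMMS}. As in the expander construction of Koml\'os and Szemer\'edi \cite{KS}, the meaning of ``small'' depends on $|X|$. If $X$ is large, Lemma~\ref{exp} applies. Otherwise we remove $a$ vertices of high degree from $X$ without destroying its expansion, and use Lemma~\ref{flow} to link their neighbourhoods to a common set.

We need the weak regularity lemma of Frieze and Kannan \cite{FK}. For every $\gamma>0$ there is $k$ such that every graph $H$ has a vertex partition $V_1,\dots,V_k$ (some parts may be empty) and numbers $d_{ij}\in[0,1]$ with the following property: for all disjoint $S,T\subseteq V(H)$, the number of edges between $S$ and $T$ differs from $\sum_{i,j}d_{ij}|S\cap V_i||T\cap V_j|$ by at most $\gamma|V(H)|^2$.

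\begin{proof}[Proof of Theorem \ref{high}]
Put $r=0.387$ and $\varepsilon=10^{-5}$, and define
\[
\varphi(x)=x(1+r-x)=r+(1-x)(x-r),\qquad g(x)=r-2\varepsilon+\varepsilon x^{9/10}.
\]
Let $G$ be edge-minimal with minimum degree at least $(1+r)t$. Every edge has an end of degree at most $2t$, so every set $W$ spans at most $2t|W|$ edges. Since $G$ is simple, $d_G(W)\ge\varphi(|W|/t)t^2$.

Choose a smallest set $X$ such that $|X|\ge t/2$ and $d_G(X)\le g(|X|/t)t^2$. It exists because $V(G)$ satisfies these conditions. Write $H=G[X]$, $|X|=nt$ and $s=n-1$. As $\varphi\ge r>g$ on $[1/2,1]$, we have $s>0$. Note that $g(n)\le r$ if $n\le2$, and that
\begin{equation}\label{eq:def}
\sum_{x\in X}\max\{(1+r)t-\deg_H(x),0\}\le d_G(X)\le g(n)t^2.
\end{equation}

\step{1}{Let $W\subseteq X$ and $|W|=wt$, where $w\le n/2$. Then $d_H(W)\ge\frac12(\varphi(w)-\varepsilon w)t^2$. If $w\ge1/2$, then also $d_H(W)\ge\frac12(r-2\varepsilon+\varepsilon w^{9/10}/10)t^2$.}

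We use the identity
\begin{equation}\label{eq:id}
2d_H(W)=d_G(W)+d_G(X\setminus W)-d_G(X).
\end{equation}
The choice of $X$ gives $d_G(X\setminus W)\ge g(n-w)t^2$, and also $d_G(W)\ge g(w)t^2$ if $w\ge1/2$. Both assertions follow, because
\[
g(n)-g(n-w)\le0.9\varepsilon w(n/2)^{-1/10}\le\min\{\varepsilon w,\,0.9\varepsilon w^{9/10}\}.
\]

By (1), $H$ satisfies condition (ii) of Lemma~\ref{exp} with $\kappa=\varepsilon/20$. By \eqref{eq:def}, it satisfies (iii) when $n$ is large. Since $K_t$ contains $K_{a,t-a}$, we may assume from now on that $n\le n_0$, where $n_0$ is an absolute constant.

\step{2}{Let $P\subseteq X$ with $|P|=pt\ge a$, and put $\beta=a/|P|$. There is a set $A\subseteq P$ of size $a$ such that for every $U\subseteq X\setminus A$, some set $U^*$ with $U\subseteq U^*\subseteq U\cup A$ satisfies}
\[
d_{H-A}(U)\ge\max\bigl\{(1-\beta)^2d_H(U^*),\ (1-\beta)\bigl(d_H(U^*)-pt^2/16\bigr)\bigr\}-\varepsilon t^2.
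\]

Apply the weak regularity lemma with $\gamma=\varepsilon/(10n_0^2)$. Divide each part according to $P$, keeping the same numbers $d_{ij}$. Let $A$ contain a proportion $\beta$ of every part inside $P$, up to rounding. Given $U$, obtain $U^*$ by adding vertices of $A$ so that, up to rounding, $U^*$ occupies the same proportion of each part $V_i$ as $U$ does of $V_i\setminus A$.

Let $e_k$ be the number of edges leaving $U^*$ that have exactly $k$ ends in $P$. Apply regularity to the pair $U$, $X\setminus(A\cup U)$, and to the four pairs into which $P$ divides the pair $U^*$, $X\setminus U^*$. We get
\[
d_{H-A}(U)\ge e_0+(1-\beta)e_1+(1-\beta)^2e_2-5\gamma|X|^2-O(t).
\]
Now (2) follows from $e_0+e_1+e_2=d_H(U^*)$ and $\beta e_2\le\beta|P|^2/4\le pt^2/16$.

In the rest of the proof, $A$ is an $a$-subset of $X$ and $C=X\setminus A$. We consider sets $U\subseteq C$ with $|U|=ut\le|C|/2$. Observe that in (2), both $U^*$ and $X\setminus U^*$ then have at least $ut$ vertices. For every choice of $A$, (1) gives
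\[
d_{H-A}(U)\ge d_H(U)-a|U|\ge\tfrac12u(0.887-u-\varepsilon)t^2.
\]
In particular,
\begin{equation}\label{eq:small}
d_{H-A}(U)\ge0.253ut^2\ \text{ if }u\le0.38,\qquad
d_{H-A}(U)\ge0.096t^2\ \text{ if }0.38\le u\le0.5.
\end{equation}

\step{3}{There are a set $A$ and a number $\tau\in[1,n]$ such that every vertex of $A$ has degree at least $\tau t$ in $H$, and whenever $u\ge0.38$,}
\[
d_{H-A}(U)\ge\bigl(\min\{u/4,\mu\}+10^{-4}\bigr)t^2,\qquad\text{where }\mu=\frac3{16}\cdot\frac{n-\tau}{n-1/4}.
\]

We distinguish three ranges of $s$.

\smallskip\noindent\emph{Case 1: $s\le0.55$.} By \eqref{eq:def},
\[
\sum_{x\in X}(|X|-\deg_H(x))\le\bigl(n^2-(1+r)n+r\bigr)t^2=s(s+1-r)t^2.
\]
A vertex of degree less than $t$ contributes more than $st$ to this sum, so at least $rt$ vertices have degree at least $t$. Choose $A$ among them and put $\tau=1$. Then $\mu\le0.0794$, and \eqref{eq:small} settles the sets with $u\le1/2$. The graph $H$ has at most $s(s+1-r)t^2/2$ nonadjacent pairs, and $|C|\ge(s+3/4)t$. So for $u\ge1/2$,
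\[
\frac{d_{H-A}(U)}{t^2}\ge\frac12\Bigl(s+\frac14\Bigr)-\frac{s(s+1-r)}2=\frac18+\frac{s(r-s)}2\ge0.0801.
\]

\smallskip\noindent\emph{Case 2: $0.55<s<0.95$.} Let $P$ consist of $\lceil0.55t\rceil$ vertices of largest degree in $H$, and take $A$ from (2). At least $(s+0.45)t$ vertices have degree no larger than the least degree in $P$. By \eqref{eq:def}, we may therefore take $\tau=1+r-r/(s+0.45)\ge1$. We have
\[
n-\tau=s-r+\frac r{s+0.45}\le0.496\Bigl(s+\frac34\Bigr),
\]
since the left side is convex in $s$ and the inequality holds at $s=0.55$ and $s=0.95$. Hence $\mu\le0.093$, and \eqref{eq:small} again settles the sets with $u\le1/2$.

Let $u\ge1/2$, and let $wt$ be the size of the smaller of $U^*$ and $X\setminus U^*$. If $w\le0.95$, then $\varphi(w)\ge\varphi(0.95)=0.41515$, and (1) gives $d_H(U^*)\ge0.2075t^2$. Otherwise $w$ and $n-w$ both lie in $[0.95,1]$, and \eqref{eq:id} gives
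\[
2d_H(U^*)/t^2\ge\varphi(w)+\varphi(n-w)-r\ge r+0.563(2-n)\ge0.41515.
\]
So $d_H(U^*)\ge0.2075t^2$ in either case. As $\beta\le5/11$ and $p\le0.551$, we conclude from (2) that
\[
d_{H-A}(U)/t^2\ge\tfrac6{11}(0.2075-0.0345)-\varepsilon>0.094.
\]

\smallskip\noindent\emph{Case 3: $s\ge0.95$.} Let $P$ be the set of vertices of degree at least $t$ in $H$, take $A$ from (2), and put $\tau=1$. Write $z=1/(4s)\le5/19$, so that $\mu=3/(16(1+3z))$. By \eqref{eq:def},
\[
p\ge n-g(n)/r\ge s-3\varepsilon n\ge(1-7\varepsilon)s,
\]
and thus $\beta\le z+2\varepsilon$. We have $\varphi(w)\ge\min\{w,r\}$ for $0\le w\le1$, so (1) gives $d_H(U^*)\ge(\frac12\min\{u,r\}-\varepsilon)t^2$. By (2),
\[
d_{H-A}(U)/t^2\ge\tfrac12(1-z)^2\min\{u,r\}-3\varepsilon.
\]
For $0.38\le u\le r$, this exceeds $u/4+10^{-4}$, because $(1-z)^2>0.54$. Now let $u\ge r$. The function $(1-z)^2(1+3z)$ is concave on $[0,5/19]$, with values $1$ and $6664/6859>0.9715$ at the ends. Hence
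\[
\frac r2(1-z)^2-\mu\ge\frac{0.1935\cdot0.9715-0.1875}{1+3z}>2.5\cdot10^{-4}.
\]
This completes the proof of (3).

Take $A$, $\tau$ and $\mu$ from (3), and let $B$ be a uniformly random subset of $C$ of size $t-a$. For $x\in A$, put $T_x=B\setminus N_H(x)$. At most $(n-\tau)t$ vertices of $C$ are nonadjacent to $x$. By Hoeffding's inequality, we can therefore fix $B$ so that $h=\max_{x\in A}|T_x|$ satisfies
\[
ah\le\frac{a(t-a)(n-\tau)t}{nt-a}+o(t^2)\le(\mu+o(1))t^2.
\]
The last step uses that $y(1-y)/(n-y)$ increases on $[0,1/4]$.

Each $x\in A$ has at least $t-a=|B|$ neighbours in $C$. So there is a set $S_x\subseteq C\setminus B$ of neighbours of $x$ with $|S_x|=|T_x|$. Put $\eta=\varepsilon/n_0^2$. By \eqref{eq:small} and (3), every $U\subseteq C$ with $|U|\le|C|/2$ satisfies
\[
d_{H-A}(U)\ge a\min\{|U|,h\}+\eta|C||U|.
\]
Lemma~\ref{flow} gives pairwise edge-disjoint linkages in $H-A$ between $S_x$ and $T_x$, for all $x\in A$. Extend the paths of the linkage for $x$ by the edges from $x$ to $S_x$, and add the edges of $H$ between $A$ and $B$. The result is an immersion of $K_{a,t-a}$ with sides $A$ and $B$.
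\end{proof}

\end{document}
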